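# Hitting times of translation flows in every genus: the sharp Diophantine bound and a Jarník theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a translation surface of genus $g$, the hitting exponent of the flow in a direction of Diophantine type $w$ is at most $w^{2g-1}$, and at most $w^{2g-2}$ if there is only one singularity. Both bounds are sharp in every genus. We also compute the Hausdorff dimension of the set of directions with a prescribed hitting exponent, and its refinement by Diophantine type. We do this for every Veech surface, every surface in $\mathcal H(2)$, and almost every surface of genus $g$.

## 1. Introduction

Throughout, $X$ is a translation surface of area one and genus $g\ge2$, without marked points. We consider only *Keane* directions $\theta$, those containing no saddle connection. The flow $\phi_\theta$ is then minimal. We study three exponents.

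* The *Diophantine type* $w=w(X,\theta)\ge1$ is the supremum of the $\omega$ such that $|\mathrm{hol}(\gamma)\wedge e_\theta|<|\gamma|^{-\omega}$ for infinitely many saddle connections $\gamma$. Here $e_\theta$ is the unit vector in direction $\theta$.
* The *hitting exponent* of a pair of points is
$$H(p,p')=\limsup_{r\to0}\frac{\log\inf\{t>r:\ \mathrm{dist}(\phi^t_\theta p,p')<r\}}{\log(1/r)}.$$
* The *uniform hitting exponent* is $H=\limsup_{r\to0}\log T(r)/\log(1/r)$. Here $T(r)$ is the supremum of the lengths of orbit segments that miss some ball of radius $r$.

Clearly $H(p,p')\le H$ whenever the forward orbit of $p$ is infinite.

### Previous results

On a torus, $H(p,p')=w$ for almost every pair (Kim–Seo [KS]). By Jarník's theorem, the directions with hitting exponent $h$ therefore have Hausdorff dimension $2/(1+h)$.

Kim, Marchese and Marmi [KMM] proved the following in higher genus.

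* In the stratum $\mathcal H(2)$, one has $H(p,p')\le w^2$.
* On Veech surfaces, $H(p,p')\ge w$ for almost every pair.
* On square-tiled surfaces in $\mathcal H(2)$, and on some others, every value in $[w,w^2]$ occurs. They give lower bounds for the dimensions of the corresponding sets of directions.

They suggested that in general the hitting exponent is bounded by a polynomial in $w$ whose degree is bounded in terms of the genus.

The hitting exponent equals $w$ on two exceptional square-tiled surfaces ([KMM], Marchese [Mar]), and [Mar] gives a sufficient condition for this. There is a Jarník theorem for $w$ itself [MTW]. Quantitative density for special classes of directions is studied in [BC, So]. To my knowledge, the optimal bound was not known in any genus $g\geq 2$ outside $\mathcal H(2)$, and the dimensions were not known even for L-shaped billiards.

### New results

Put $\kappa=2g-2$ if $X$ has one singularity, and $\kappa=2g-1$ otherwise.

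**Theorem A.** *For every $X$ and every Keane direction, $H\le w^{\kappa}$. In every genus both values of $\kappa$ are optimal, even for square-tiled surfaces and almost every pair of points.*

A *profile* with $m$ steps is a sequence $1=x_0<x_1<\dots<x_m$. Put
$$s(x)=\min_{1\le i\le m}\frac{1+x_{i-1}}{x_{i-1}+x_i}.$$
For $1<h\le\eta^k$, let $\Phi_k(\eta,h)$ be the maximum of $s(x)$ over the profiles with $m\le k$, $x_m=h$, and $x_i/x_{i-1}\le\eta$ for all $i$. Define
$$D_k(\eta,h)=\min\Big\{\frac2{1+\eta},\ \Phi_k(\eta,h)\Big\},$$
$$s_k(h)=\frac1{1+\rho},\qquad\text{where }\rho>0\text{ solves }\ 1+2(\rho+\rho^2+\dots+\rho^k)=h.$$

**Theorem B.** *For every $X$ and every $h>1$, we have $\dim\{\theta:H\ge h\}\le s_\kappa(h)$. If $h\le\eta^\kappa$, then also $\dim\{\theta: w=\eta,\ H\ge h\}\le D_\kappa(\eta,h)$.*

A *region* of $X$ is a set $Y$, equal to the closure of its interior, whose boundary is a nonempty union of parallel saddle connections. A *flag* of length $k$ is a chain of regions $Y_1\subset\dots\subset Y_k$ in which $\partial Y_i$ is never parallel to $\partial Y_{i+1}$. The *depth* $k(X)$ of a Veech surface is the maximal length of a flag.

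**Theorem C.** *Let $(X,k)$ be one of the following.*

* *(a) Any Veech surface, with $k=k(X)$. Here $1\le k(X)\le\kappa$, and $k(X)=\kappa$ in the hyperelliptic components $\mathcal H^{\rm hyp}(2g-2)$ and $\mathcal H^{\rm hyp}(g-1,g-1)$.*
* *(b) Any surface in $\mathcal H(2)$, with $k=2$.*
* *(c) Almost any surface in the principal stratum $\mathcal H(1,\dots,1)$ or in a hyperelliptic component, with $k=\kappa$.*

*Then $H\le w^k$ in every Keane direction, and*
$$\dim\{\theta:H=h\}=s_k(h)\qquad\text{for all }h>1,$$
$$\dim\{\theta:w=\eta,\ H=h\}=D_k(\eta,h)\qquad\text{for all }1<\eta\le h\le\eta^k.$$
*Both formulas remain true if "$H=h$" is replaced by "$H(p,p')=h$ for almost every $(p,p')$".*

For example, in **every** L-shaped billiard the directions with hitting exponent $h$ have dimension
$$s_2(h)=\frac{2}{1+\sqrt{2h-1}}.$$
Also $D_2(\eta,h)=\min\{\frac2{1+\eta},\frac{1+\eta}{\eta+h}\}$. At $h=\eta^2$ this equals $1/\eta$, whereas the lower bound of [KMM], for square-tiled surfaces, is $1/(1+\eta)$. For the surface obtained from the regular $2n$-gon, $n\geq4$, Theorem C applies with $k=n-2$.

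**Corollary D.** *A Veech surface has $H=w$ in every Keane direction if and only if any two non-parallel open cylinders intersect.*

I do not determine the optimal exponent in each of the remaining strata. Nor do I treat the joint spectrum in the range $H<w$, which is empty for Veech surfaces.

### Method

As in [KMM], we start from the rectangles of a first return map. We cut the surface along them in order of height. Each value taken by the Euler characteristic yields one saddle connection that stays short along the Teichmüller geodesic, and this gives the number $2g-1$.

The upper bounds on dimension use a height function, as in [A+]. The lower bounds come from shearing successively along the boundaries of a flag. This is related to the splitting pairs of [KMM] and the slit twists of [Ch]. The final Cantor construction follows the pattern of the mass transference principle [BV].

## 2. Notation and tools

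Let $g_t=\mathrm{diag}(e^t,e^{-t})$ and $u_\alpha(x,y)=(x-\alpha y,y)$, so that $g_tu_\alpha=u_{e^{2t}\alpha}g_t$. Let $r_\theta$ denote rotation, and let $\mathrm{sys}$ be the length of a shortest saddle connection.

All the exponents and dimensions above are invariant under $\mathrm{SL}_2(\mathbb R)$. We may therefore work with directions $(\alpha,1)$, $\alpha\in[0,1]$. Put $X_{t,\alpha}=g_tu_\alpha X$.

For a saddle connection $\gamma$ of $X$ with holonomy $(p,q)$, put
$$b(\gamma)=\log|q|,\qquad d(\gamma)=-\log|p-\alpha q|.$$
Its length on $X_{t,\alpha}$ is $\max(e^{b-t},e^{t-d})$, up to a factor $\sqrt2$. Also $w=\max\{1,\limsup_{b\to\infty}d/b\}$. In a Keane direction, $d\to\infty$ forces $b\to\infty$.

We use the following published results.

**(T1)** [V1] On a Veech surface, each saddle connection direction decomposes into cylinders. There is a constant $C_0$, uniform on the $\mathrm{SL}_2(\mathbb R)$-orbit, such that maximal cylinders have area at least $1/C_0$, and parallel saddle connections and core curves have length ratio at most $C_0$.

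**(T2)** [MW, Theorem 6.3] Each stratum has constants $C,\beta,\rho_0>0$ with the following property. Let $0<\varepsilon<\rho\le\rho_0$ and let $J$ be an interval. If each saddle connection of $Z$ has length at least $\rho$ on $u_\alpha Z$ for some $\alpha\in J$, then
$$|\{\alpha\in J:\mathrm{sys}(u_\alpha Z)<\varepsilon\}|\le C(\varepsilon/\rho)^\beta|J|.$$
The same statement for planar lattices is classical.

**(T3)** [EM, Theorem 5.1] For $\delta>0$, the number of saddle connections of $Z$ of length at most $R$ is $O_{R,\delta}(\mathrm{sys}(Z)^{-1-\delta})$. This number is integrable for every ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure [V2].

**(T4)** (Eskin–Masur and Athreya, as stated in [AG, Lemma 6.2].) For small $\delta>0$ there is $C_\delta$ with the following property. For every $\tau>0$ there are a constant $b_\tau$ and a function $f\ge1$ on the stratum such that
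$$\int_0^{2\pi}f(g_\tau r_\theta Z)\,d\theta\le C_\delta e^{-(1-\delta)\tau}f(Z)+b_\tau .$$
Moreover $f(GZ)\le C_\delta f(Z)$ for $G$ in a fixed neighbourhood of the identity. The function $f$ is comparable to $\max(1,\mathrm{sys}^{-1-\delta})$, with constants depending on $\delta$ and $\tau$.

**(T5)** [Mas] If $g_tZ$ returns to a compact set at arbitrarily large times, the vertical flow is uniquely ergodic. In that case $H(p,p')$ is almost everywhere constant [KMM, Lemma 4.3].

**(T6)** A non-Veech surface $X\in\mathcal H(2)$ has dense orbit [Mc]. Hence, by [CE], for almost every $\alpha$ the path $X_{t,\alpha}$ enters every nonempty open subset of the stratum at arbitrarily large times.

## 3. The covering property

Say that a saddle connection of $Z$ *serves* an interval if its length on $g_tZ$ is at most $C$ for all $t$ in that interval.

**Definition.** $X$ has property $\mathrm{Cov}(k)$ if the following holds for some $C$. Let $Z\in\mathrm{SL}_2(\mathbb R)X$ have Keane vertical direction. Let $I$ be a horizontal segment of length $r$, and $J$ a vertical segment of length $T\ge1/r$. Assume they are closed, embedded, free of singularities and disjoint. Then $[\log(1/r),\log T]$ is a union of at most $k$ intervals, each served by one saddle connection.

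We use two remarks.

1. By increasing $C$ we may enlarge a served interval by a bounded amount. An interval of bounded length is served by a shortest saddle connection. So pieces of bounded length can be ignored.
2. Suppose a nontrivial free homotopy class has a representative of length at most $C$ on $g_tZ$ for each $t$ in an interval. Then that interval is served. Indeed, the class has a geodesic representative made of saddle connections. Affine maps preserve geodesics, so this one representative minimizes length for all $t$.

**Proposition 3.1.** *Every $X$ has $\mathrm{Cov}(\kappa)$.*

*Proof.* All constants in this proof depend only on $g$.

**Step 1: cutting.** Let $K\subset Z$ be one of the following.

* (i) The segment $I$. In this case put $y_0=0$.
* (ii) The closure of a maximal cylinder. In this case let $y_0$ be the vertical length of its core curve.

Suppose that a vertical segment of length $T'$ misses $K$. Cut $Z\setminus K$ along the vertical segments issuing from the singularities, and in case (i) from the endpoints of $I$, until they first meet $K$.

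By minimality we obtain $n\le N=N(g)$ open parallelograms $R_1,\dots,R_n$. Each has two vertical sides, and two *ends* lying in $K$. Let $\lambda_j$ be the horizontal width of $R_j$ and $\ell_j$ the length of its vertical sides. Order them so that $\ell_1\le\dots\le\ell_n$, and put $\ell_0=0$. Then
$$\lambda_j\ell_j\le1,\qquad \ell_n\ge T'.$$
Each end has vertical extent at most $y_0$.

Let $e_j$ be the vertical mid-segment of $R_j$, and let $\Gamma_m=K\cup e_1\cup\dots\cup e_m$. This set is connected. For $0\le m<n$, let $B_m$ be the component of $Z\setminus\Gamma_m$ containing $R_n$. Let $m^*$ be the first $m$ for which $B_m$ is a disc, with $m^*=n$ if there is none. We claim:

* **(a)** $T'\le C(\ell_{m^*}+y_0)$.
* **(b)** Let $m<m^*$, with $m\ge1$ in case (i). Then each boundary curve of $B_m$ is essential in $Z$. It has a representative of length at most $C$ on $g_tZ$ whenever $\max(\ell_m,y_0)\le e^t\le\ell_{m+1}$.
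* **(c)** $\chi(B_m)\le\chi(B_{m+1})$, with equality only if the two subsurfaces are isotopic.

The boundary of $B_m$ runs along ends of parallelograms and along the arcs $e_j$, $j\le m$, each at most twice. If $B_m$ is a disc, then $e_n$ is homotopic, with fixed endpoints, to part of this boundary. Comparing vertical periods gives $\ell_n\le2N(\ell_m+y_0)$. This proves (a), which is trivial if $m^*=n$.

For (b), note that the boundary of $B_m$ consists of pieces of two kinds:

* whole ends of parallelograms $R_j$ with $j>m$, which have horizontal extent at most $1/\ell_{m+1}$;
* paths formed by half an end of $R_j$, the arc $e_j$, and half of the other end, with $j\le m$.

A path of the second kind is homotopic, across half of $R_j$, to a vertical side of length at most $\ell_m$. This gives the length bound.

Now push a boundary curve slightly into $B_m$, and suppose that it bounds a disc in $Z$. The connected set $\Gamma_m$ contains a loop with nonzero period, so it lies outside this disc. Then the disc lies in $B_m$, so $B_m$ is itself a disc. This contradiction proves (b).

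For (c), cutting a surface along an arc raises its total Euler characteristic by one. A discarded component has $\chi\le1$, with equality only for a disc. So $\chi$ is unchanged only if $e_{m+1}$ misses $B_m$ or cuts off a disc.

Group the indices $m$ in (b) by the value of $\chi(B_m)\le0$. By (c) and Remark 2, the times belonging to one group form an interval served by one saddle connection.

**Step 2: the bound $2g-1$.** Take $K=I$. Since $\sum\lambda_j=r$ and $\sum\lambda_j\ell_j=1$, we have $\ell_1\le1/r$. There are no periodic orbits, so $n\ge2$.

The set $\Gamma_1$ retracts onto a simple closed curve with nonzero period, which is therefore nonseparating. So $\chi(B_1)=2-2g$, and there are at most $2g-1$ groups. They cover $[\log\ell_1,\log\ell_{m^*}]$. Together with (a), this proves $\mathrm{Cov}(2g-1)$.

**Step 3: one singularity.** Keep $K=I$, and let $m_1$ be the last index with $\chi(B_{m_1})=2-2g$. Let $C'$ be a large constant. If $\ell_{m_1+1}\le C'/r$, the first group is not needed and we are done. Assume $\ell_{m_1+1}>C'/r$.

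Choose $j$ with $\lambda_j\ge r/N$. Then $\ell_j\le N/r$, so $j\le m_1$. Close up $e_j$ along $I$ to get an essential simple loop, and let $\delta$ be its horizontal period. The loop misses $B_{m_1}$, which is isotopic to the complement of an annulus. It is therefore homotopic to a boundary curve of $B_{m_1}$. By (b),
$$0<|\delta|\le C/\ell_{m_1+1}<\lambda_j/2 .$$

The two ends of $R_j$ thus overlap in a subsegment of $I$ of length $\lambda_j-|\delta|>|\delta|$. Through each of its interior points passes a closed geodesic that crosses $R_j$ once. Let $Q$ be the maximal cylinder containing these geodesics.

A vertical crossing of $Q$ has length $\mathrm{area}(Q)/|\delta|\le1/|\delta|$. It shifts horizontally by $|\delta|$ at each turn, so it meets $I$. Hence $J$ contains no such crossing.

If $T\le4/|\delta|$, a boundary saddle connection of $Q$ serves the whole interval. Otherwise the middle third of $J$ misses $\overline Q$. Apply Step 1 with $K=\overline Q$, $T'=T/3$ and $y_0\le N/r$.

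The graph $\overline Q\setminus Q$ has one vertex. It has at least two edges, since otherwise $\overline Q$ would be a torus. So $\chi(\overline Q)\le-1$ and $\chi(Z\setminus\overline Q)\ge3-2g$.

No component of $Z\setminus\overline Q$ is a disc, because by Stokes' theorem a disc bounded by parallel segments has zero area. All components therefore have $\chi\le0$, and so $\chi(B_0)\ge3-2g$. There are at most $2g-2$ groups. By (a), they cover $[\log(1/r),\log T]$ up to pieces of bounded length. ∎

Every Veech surface has a region. Indeed, if a periodic direction has several cylinders, take the closure of one. If it has only one, a boundary saddle connection appears on both of its sides and spans a smaller transverse cylinder. So $k(X)\ge1$.

**Proposition 3.2.** *A Veech surface has $\mathrm{Cov}(k(X))$.*

*Proof.* By Proposition 3.1, split $[\log(1/r),\log T]$ into at most $2g-1$ consecutive served pieces. Ignore the pieces shorter than a large constant $\Lambda$. By (T1), a run of consecutive remaining pieces with parallel saddle connections is served by a single saddle connection.

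Choose one piece $[t_i^-,t_i^+]$ from each maximal run, $i=1,\dots,m$, and call the corresponding direction $\theta_i$. Consecutive directions are distinct. It suffices to find a flag of length $m$ when $m\ge2$.

By (T1), a core curve $(\delta,y)$ in direction $\theta_i$ satisfies
$$|y|\le Ce^{t_i^-},\qquad|\delta|\le Ce^{-t_i^+},$$
with $C$ independent of $\Lambda$. Take $\Lambda$ large. Then both $T$ and the vertical crossing length of each cylinder in this direction exceed $100|y|$. Likewise both $r$ and the horizontal crossing length exceed $100|\delta|$.

For $i<m$, let $W_i$ be the union of the closed cylinders in direction $\theta_i$ that $J$ crosses completely. The segment $J$ also has a subsegment of length $6|y|$ inside some cylinder in direction $\theta_m$. Let $W_m$ be the closure of that cylinder.

Some cylinder in direction $\theta_1$ contains a subsegment of $I$ longer than its $|\delta|$. Then $J$ cannot cross this cylinder, so $W_1\ne Z$.

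We show that $W_{i+1}\subset W_i$. Let $Q'$ be a cylinder of $W_{i+1}$, with core $v'=(\delta',y')$. It contains a subsegment of $J$ of length $6|y'|$. Let $Q$ be a cylinder in direction $\theta_i$, with core $v=(\delta,y)$, that meets $Q'$.

A component $P$ of $Q\cap Q'$ is a parallelogram crossing both cylinders. Its area is $\mathrm{area}(Q)\,\mathrm{area}(Q')/|v\wedge v'|\le1$, so $|v\wedge v'|\ge C_0^{-2}$. Since $|\delta'y|\le C^2e^{-2\Lambda}$, we get $|v\wedge v'|\le2|\delta y'|$.

Inside $Q'$, a vertical segment returns to a given side of $P$ parallel to $v$ with period $|v\wedge v'|/|\delta|\le2|y'|$. So $J$ crosses $P$ between its two sides parallel to $v$, and hence crosses $Q$.

Thus $W_m\subset\dots\subset W_1$ is a flag. ∎

## 4. Upper bounds

We first record two elementary facts about profiles.

First, the maximum defining $\Phi_k$ is attained, and $\Phi_k$ is upper semicontinuous. To see this, pass to a limit of profiles and delete repeated entries. Deletion cannot decrease $s(x)$.

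Second, the $i$-th term in $s(x)$ equals $1/(1+\rho)$ exactly when $x_i=1+\rho+\rho x_{i-1}$, and it is larger exactly when $x_i$ is smaller. This recursion has the solution $x_i=1+2(\rho+\dots+\rho^i)$, whose largest ratio is $x_1/x_0=1+2\rho$. With $\rho$ as in the definition of $s_k(h)$, it follows that
$$\Phi_k(\infty,h)=s_k(h)=D_k(1+2\rho,h),\qquad 1+2\rho\le h\le(1+2\rho)^k.\tag{1}$$

**Proposition 4.1.** *If $X$ has $\mathrm{Cov}(k)$, then $H\le w^k$. Moreover $\dim\{H\ge h\}\le s_k(h)$ for $h>1$, and $\dim\{w=\eta,\ H\ge h\}\le D_k(\eta,h)$ for $1<h\le\eta^k$.*

*Proof.* **Step 1: chains.** Suppose $1<h'<H$. A ball of small radius $2r$ contains a horizontal segment of length $r$ free of singularities. So for arbitrarily large $a$, the interval $[a,h'a]$ is covered by at most $k$ intervals $[b(\gamma_i)-c,\,d(\gamma_i)+c]$.

Take a minimal subcover and order it from left to right. Then $b(\gamma_i)$ increases with $i$, and $b(\gamma_{i+1})\le d(\gamma_i)+2c$. Put $L=b(\gamma_1)\le a+c$. Since $d(\gamma_1)\ge a-c$, we have $L\to\infty$ as $a\to\infty$.

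Discard the $\gamma_i$ with $b(\gamma_i)\ge h'L$. We obtain a *chain*: times $L=t_0<t_1<\dots<t_m=h'L$, with $m\le k$, such that
$$b(\gamma_i)=t_{i-1},\qquad d(\gamma_i)\ge t_i-c'\qquad(1\le i\le m).\tag{2}$$
Here $c'$ depends only on $c$ and $h'$.

By (2), $t_i/t_{i-1}\le w+o(1)$. Hence $h'\le w^k$, and so $H\le w^k$.

**Step 2: counting chains.** Fix a small $\delta>0$. Apply (T4) with $\tau$ large and $M=e^{2\tau}$ an integer.

For $0\le a<M$ and $\beta\in[a/M,(a+1)/M]$, write $g_\tau u_{a/M}=G\,g_\tau r_{\arctan\beta}$. The matrix $G$ is bounded independently of $\tau$. For $\tau$ large, (T4) therefore gives
$$\frac1M\sum_{a=0}^{M-1}f(g_\tau u_{a/M}Z)\le\tfrac12e^{-(1-2\delta)\tau}f(Z)+b'.\tag{3}$$
The right side is always at most $Cf(Z)$. It is at most $e^{-(1-2\delta)\tau}f(Z)$ when $\mathrm{sys}(Z)$ is small enough.

A *cell* of generation $n$ is an interval $[a/M^n,(a+1)/M^n]$, and its surface is $X_{n\tau,a/M^n}$. This surface differs by a bounded shear from $X_{n\tau,\alpha}$ for each $\alpha$ in the cell. The left side of (3) is the average of $f$ over the children of a cell with surface $Z$.

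Fix $m$ and the integers $n_j=\lfloor t_j/\tau\rfloor$. This determines the $t_j$ up to bounded errors. Let $E$ be the set of $\alpha$ having a chain with these data. Let $S_n$ be the sum of $f$ over the cells of generation $n$ that meet $E$.

Iterating (3) gives $S_{n_0}\le CM^{n_0}$. By (2), $\gamma_j$ is very short at all times well inside $[t_{j-1},t_j]$. So for all but a bounded number of $n\in[n_0,n_m]$,
$$S_{n+1}\le Me^{-(1-2\delta)\tau}S_n .$$
For the other $n$ we have $S_{n+1}\le CS_n$. Hence, for each $i$,
$$S_{n_{i-1}}\le Ce^{2t_{i-1}-(1-2\delta)(t_{i-1}-t_0)}\le Ce^{t_0+t_{i-1}+2\delta h'L}.$$

The saddle connection $\gamma_i$ has bounded length on the surface of the cell of generation $n_{i-1}$ containing $\alpha$. By (T3), there are at most $CS_{n_{i-1}}$ possibilities for $\gamma_i$. By (2), its slope $p/q$ is within $Ce^{-t_{i-1}-t_i}$ of $\alpha$. So for each $i$,
$$E\text{ is covered by }Ce^{t_0+t_{i-1}+2\delta h'L}\text{ intervals of length }Ce^{-t_{i-1}-t_i}.\tag{4}$$

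**Step 3: summation.** Let $w\le\eta$ and $H\ge h$. Take $\eta'>\eta$ and $1<h'<h$, with $\eta'=\infty$ if $\eta=\infty$. Put $\Phi'=\Phi_k(\eta',h')$.

By Step 1, $\alpha$ has chains with arbitrarily large $L$ whose profile $(t_j/L)$ has all ratios at most $\eta'$. Each such chain has an index $i$ with
$$t_0+t_{i-1}\le\Phi'\,(t_{i-1}+t_i).$$
Use (4) with this index, and put $s=\Phi'+2\delta h'$. The sum of the $s$-th powers of the lengths of the covering intervals is at most $Ce^{-2\delta h'L}$.

For each $n_0$ there are only $O(n_0^k)$ choices of data, so the total sum converges. Thus the dimension is at most $s$. Letting $\delta\to0$, $\eta'\to\eta$ and $h'\to h$ gives
$$\dim\{w\le\eta,\ H\ge h\}\le\Phi_k(\eta,h).$$

Finally, if $w>h'$, then $\alpha$ has chains with profile $(1,h')$ and arbitrarily large $L$. The same argument gives the known bound $\dim\{w\ge\eta\}\le2/(1+\eta)$. Together with (1), this finishes the proof. ∎

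Propositions 3.1 and 4.1 prove Theorem B and the inequality in Theorem A.

## 5. Lower bounds from trees of regions

For a region $Y$, let $v(Y)$ be a vector parallel to $\partial Y$ whose length is the total length $|\partial Y|$. Its sign will not matter. Define the shear
$$P_v(z)=z+(z\wedge v)v.$$
Then $GP_vG^{-1}=P_{Gv}$ for $G\in\mathrm{SL}_2(\mathbb R)$. We identify subsets of $Z$ with their images in $GZ$.

Call a pair $(Z,Y)$ *$A$-bounded* if
$$\mathrm{sys}(Z)\ge1/A,\qquad |v(Y)|\le A,\qquad 1/A\le\mathrm{area}(Y)\le1-1/A.$$

Given a profile $x$ with $m$ steps and a large $L$, put $t_i=x_iL$ and $n_i=\lceil e^{t_i-t_{i-1}}\rceil$. An *$(A,x,L)$-tree on $Z$* is a rooted tree of $A$-bounded pairs, with levels $1,\dots,m$, satisfying two conditions.

* The root is a pair $(Z,Y_1)$, and the vertical component of $v(Y_1)$ has absolute value at least $1/A$.
* A vertex $(Z',Y)$ of level $i<m$, with $v=v(Y)$, has at least $n_i/L$ children. They have the form $(P_v^aZ',Y')$, for distinct integers $a\in[n_i/L,n_i]$, and satisfy $Y'\supset Y$ and $|v\wedge v(Y')|\ge1/A$.

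We say that $X$ is *$k$-branching* if there is an $A$ with the following property. For each rational profile $x$ with at most $k$ steps and almost every $\alpha\in[0,1]$, the surface $X_{L,\alpha}$ carries an $(A,x,L)$-tree for arbitrarily large $L$.

**Proposition 5.1.** *Let $X$ be $k$-branching and let $1<\eta\le h\le\eta^k$. Then the set of directions with $w=\eta$, $H=h$, and $H(p,p')=h$ for almost every pair has dimension at least $D_k(\eta,h)$.*

Write $a\lessapprox b$ for $a\le L^Cb$, where $C$ depends only on $A$ and $k$. Write $a\approx b$ if this holds in both directions.

**Lemma 5.2.** *Suppose $X_{L,\alpha_0}$ carries an $(A,x,L)$-tree, with $\alpha_0\in[0,1]$ and $L$ large in terms of $A$ and $x$. Then there is a probability measure $\nu$ supported on finitely many disjoint closed intervals $J$, uniform on each, with the following properties.*

1. *The support lies within $2A^2e^{-2L}$ of $\alpha_0$, and $|J|=e^{-t_{m-1}-t_m}$.*
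2. *$\nu(U)\lessapprox e^{2L}|U|^s$ for every interval $U$ and every $0<s\le s(x)$.*
3. *$\mathrm{sys}(X_{t_i,\alpha})\gtrapprox1$ for $0\le i<m$ and all $\alpha$ in the support.*
4. *In each $J$, the set $J^*$ of $\alpha$ with $\mathrm{sys}(X_{t,\alpha})\ge e^{-\sqrt t}$ for all $t\ge t_m$ has measure at least $|J|/2$.*
5. *For each $\alpha$ in the support, $X$ has regions $Y\subset Y'$ with areas in $[1/A,1-1/A]$ such that $|\partial Y|\lessapprox e^L$ and $|v(Y')\wedge(\alpha,1)|\lessapprox e^{-t_m}$.*

*Proof.* Write a vertex as $(GX,Y)$, with vector $v$. Put $V=G^{-1}v=(p,q)$, and call $\alpha_Y=p/q$ the slope of the vertex. We show by induction that at level $i$,
$$\|G\|\approx|q|\approx e^{t_{i-1}}.\tag{5}$$
At the root, $G=g_Lu_{\alpha_0}$. So (5) holds, and $|\alpha_Y-\alpha_0|\le A^2e^{-2L}$.

Given a vertex of level $i$, choose a bounded vector $z$ with $z\wedge v=1$. The vector of a child is $\lambda(z+cv)$, where $|\lambda|^{\pm1}$ and $|c|$ are bounded in terms of $A$. Its matrix is $P_v^aG$, so its vector on $X$ is
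$$V'=\lambda\big(G^{-1}z+(c-a)V\big).$$
Since $a\approx e^{t_i-t_{i-1}}$ exceeds every fixed power of $L$, this gives (5) at level $i+1$.

We have $|V\wedge V'|=|\lambda|$. So the slope of a child is at distance $\approx e^{-t_{i-1}-t_i}$ from $\alpha_Y$.

If two children have values of $a$ that differ by a large constant, their vectors have cross product at least $1$ in absolute value. Their slopes are then $\gtrapprox e^{-2t_i}$ apart. Prune the tree, keeping a fixed proportion of the children of each vertex, so that this holds for all siblings.

To each leaf attach the interval $J$ of length $e^{-t_{m-1}-t_m}$ centred at its slope. Define $\nu$ by dividing mass equally among children. A vertex of level $i$ then has mass $\lessapprox e^{t_0-t_{i-1}}$, supported within distance $\lessapprox e^{-t_{i-1}-t_i}$ of its slope. The supports of distinct vertices of level $i$ are $\gtrapprox e^{-2t_{i-1}}$ apart. In particular, property 1 holds.

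Property 2 is trivial if $|U|\ge e^{-2L}$. Otherwise choose the largest $i\le m$ with $|U|\le e^{-2t_{i-1}}$. Count the vertices of levels $i$ and $i+1$ whose supports meet $U$, or use the density of $\nu$ when $i=m$. This gives
$$\nu(U)\lessapprox e^{t_0-t_{i-1}}\min\{1,|U|e^{t_{i-1}+t_i}\}\le e^{t_0-t_{i-1}+s(t_{i-1}+t_i)}|U|^s\le e^{2L}|U|^s.$$

For property 3, take a vertex of level $i$. The matrix $g_{t_{i-1}}u_{\alpha_Y}G^{-1}$ sends $v$ to $(0,qe^{-t_{i-1}})$. It sends $z$ to a vector whose vertical component is $\lessapprox1$. Its determinant is one, so its norm is $\lessapprox1$. Hence $\mathrm{sys}(X_{t_{i-1},\alpha_Y})\gtrapprox1$. Replacing $\alpha_Y$ by a point in the support of the vertex changes this surface by a bounded shear.

For property 4, let $Y$ be the leaf of $J$. Let a saddle connection have holonomy $(\xi,\zeta)$ on $X_{t_{m-1},\alpha_Y}$. Write $\alpha=\alpha_Y+\sigma|J|$ with $|\sigma|\le1/2$. On $X_{t,\alpha}$, its horizontal component is
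$$e^{t-t_m}\big(e^{t_m-t_{m-1}}\xi-\sigma\zeta\big).$$
For $t\ge t_m$, the maximum over $J$ of the absolute value of this is at least $|\xi|+|\zeta|/2\gtrapprox1$. Apply (T2) at each time $t\in t_m+\mathbb Z_{\ge0}$, with $\varepsilon=e^{1-\sqrt t}$. The excluded proportions add up to less than $1/2$. Between these times the systole changes by a factor at most $e$.

For property 5, take the regions of the root and of the leaf, viewed on $X$, and use (5). ∎

*Proof of Proposition 5.1.* Fix $0<s<D_k(\eta,h)$, and let $x$ be a profile attaining $\Phi_k(\eta,h)$. Choose rational profiles $x^{(j)}$ with $s(x^{(j)})\ge s$. Choose them to converge to $x$ along odd $j$, and to $(1,\eta)$ along even $j$.

**The Cantor set.** Start with $J=J^*=[0,1]$, of mass one. Let $J$ be an interval of stage $j-1$. A *block* of stage $j$ is an interval
$$B=[\alpha_0-4A^2e^{-2L},\ \alpha_0+4A^2e^{-2L}]\subset J$$
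such that $\alpha_0\in J^*$ and $X_{L,\alpha_0}$ carries an $(A,x^{(j)},L)$-tree. We require that $L\ge1/|J|$ and that $L$ be large enough for Lemma 5.2.

By the branching property and Vitali's covering theorem, we can choose finitely many disjoint blocks in $J$ of total length at least $|J|/4$. Divide the mass of $J$ among them in proportion to their lengths. Within each block $B$, distribute the mass according to the measure $\nu_B$ of Lemma 5.2. This measure is supported in the middle half of $B$, and its intervals are the intervals of stage $j$.

In the limit we obtain a Cantor set $\mathcal K$ with a probability measure $\mu$. Each block satisfies $\mu(B)\le4|B|/|J|\lessapprox e^{-2L}$.

**Dimension.** Let $U$ be an interval with $\mu(U)>0$. Let $B$ be the smallest block containing $U\cap\mathcal K$.

If a block $B'$ of the next stage meets $U\cap\mathcal K$, then $U$ meets both the middle half of $B'$ and the complement of $B'$. So $B'\subset9U$, the concentric interval nine times as long. Also $\mu(B')\le4\mu(B)\nu_B(B')$. Hence, for every $\varepsilon\in(0,1)$,
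$$\mu(U)\le4\mu(B)\nu_B(9U)\le L^C\min\{e^{-2L},|U|^s\}\le C_\varepsilon|U|^{(1-\varepsilon)s}.$$
If no block contains $U\cap\mathcal K$, the same argument gives $\mu(U)\le36|U|$. By the mass distribution principle, $\dim\mathcal K\ge s$.

It remains to compute the exponents of each $\alpha\in\mathcal K$. Its blocks determine time *windows* $[L_j,h_jL_j]$, where $h_j$ is the last entry of $x^{(j)}$, and $L_{j+1}\ge e^{L_j}$. Let $\mathcal S$ consist of the gaps between windows together with the times $t_i$ of each window. Properties 3 and 4 give, for large $t$,
$$\mathrm{sys}(X_{t,\alpha})\ge ce^{-\sqrt t}\qquad(t\in\mathcal S).\tag{6}$$
The roots of the trees give $\mathrm{sys}(X_{L_j,\alpha})\ge c$. So $\alpha$ is a Keane direction, and (T5) applies.

**The type is $\eta$.** For a saddle connection with $b$ large, (6) shows that the interval $(b+\sqrt d+C,\ d-\sqrt d-C)$ misses $\mathcal S$. The components of the complement of $\mathcal S$ have endpoint ratio at most $\eta+o(1)$. So $w\le\eta$.

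In an even window, the regions $Y$ and $Y'$ of property 5 are both the root. A saddle connection in their boundary has $b\le L_j+O(\log L_j)$ and $d\ge h_jL_j-O(\log L_j)$. So $w\ge\eta$.

**$H\le h$.** Suppose $H>h'>h$. By Proposition 3.1, for arbitrarily large $a$ the interval $[a,h'a]$ is covered by $\kappa$ intervals $[b-c,d+c]$. By (6), each of these meets $\mathcal S\cap[a,h'a]$ in a set of measure $O(\sqrt a)$.

On the other hand, $[a,h'a]$ meets at most one window, whose endpoint ratio is at most $h+o(1)$. So $\mathcal S\cap[a,h'a]$ has measure at least $(\log(h'/h)-o(1))a$. This is a contradiction.

**$H(p,p')\ge h$ almost everywhere.** In an odd window, take $Y\subset Y'$ from property 5. For a large constant $C'$, put
$$r_j=L_j^{-C'}e^{-L_j},\qquad T_j=L_j^{-C'}e^{h_jL_j}.$$
The $r_j$-neighbourhood of $\partial Y$ has area $O(r_j|\partial Y|+r_j^2)=o(1)$. The points whose orbits meet $\partial Y'$ within time $T_j$ have area at most $T_j|v(Y')\wedge(\alpha,1)|=o(1)$.

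So for a set of pairs $(p,p')$ of measure at least $1/(4A^2)$, the ball $B(p',r_j)$ lies in $Y$ and the orbit of $p$ stays outside $Y'$ until time $T_j$. The pairs for which this happens for infinitely many $j$ also have measure at least $1/(4A^2)$, and they satisfy $H(p,p')\ge h$. By (T5), this inequality holds almost everywhere.

Letting $s\to D_k(\eta,h)$ completes the proof. ∎

## 6. Existence of trees and flags

### 6.1 Trees from recurrence

**Proposition 6.1.** *Let $\mu$ be an ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure on a stratum. If the surfaces having a flag of length $k$ have positive measure, then $\mu$-almost every surface is $k$-branching.*

*Proof.* Pass to an ergodic lift of $\mu$ to a finite cover on which surfaces have no automorphisms. Let $\Omega$ be the space of pairs $\omega=(Z,Y)$, where $Y$ is a region of $Z$. Give it the invariant measure $\hat\mu$ obtained from $\mu$ and counting measure on the fibres.

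Put $P(\omega)=P_{v(Y)}$ and $\Theta\omega=P(\omega)\omega$. We claim that $\Theta$ preserves $\hat\mu$. On $\mathrm{SL}_2(\mathbb R)\times\Omega$, the maps
$$(G,\omega)\mapsto(G\,P(\omega),\omega)\qquad\text{and}\qquad(G,\omega)\mapsto(G,G\omega)$$
both preserve $\mathrm{Haar}\times\hat\mu$, the first by unimodularity. Conjugating the first by the second gives $(G,\omega)\mapsto(P(\omega)G,\Theta\omega)$. Integrating product functions proves the claim.

The set $\Omega_A=\{|v(Y)|\le A\}$ is $\Theta$-invariant. Each direction carries a bounded number of regions, so $\hat\mu(\Omega_A)<\infty$ by (T3).

We need a quantitative form of Poincaré recurrence. For $E\subset\Omega_A$, let $E'$ be the set of points of $E$ that visit $E$ at most $\varepsilon n$ times during the times $0,\dots,n-1$. An orbit segment of length $n$ contains at most $\varepsilon n$ points of $E'$, as one sees by looking at the first of them. Integrating gives
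$$\hat\mu(E')\le\varepsilon\,\hat\mu(\Omega_A).\tag{7}$$

For large $A$, there is a set $\mathcal U$ with $\mu(\mathcal U)>0$ on which we can measurably choose a flag $Y_1(Z)\subset\dots\subset Y_k(Z)$ such that:

* each $(Z,Y_i)$ is $A$-bounded;
* $|v(Y_i)\wedge v(Y_{i+1})|\ge1/A$;
* the vertical component of $v(Y_1)$ has absolute value at least $1/A$.

Each map $\sigma_i(Z)=(Z,Y_i(Z))$ is a measure-preserving injection of $\mathcal U$ into $\Omega_A$.

Fix a rational profile $x$ with $m\le k$ steps, and a large $L$. Put $\mathcal U_m=\mathcal U$. For $i<m$, let $\mathcal U_i$ be the set of $Z\in\mathcal U_{i+1}$ such that
$$\Theta^a\sigma_i(Z)\in\sigma_i(\mathcal U_{i+1})$$
for more than $3n_i/L$ integers $a\in[0,n_i)$. At least $n_i/L$ of these integers satisfy $a\ge n_i/L$.

Each return $\Theta^a\sigma_i(Z)=\sigma_i(Z')$ provides the child $\sigma_{i+1}(Z')$ of $\sigma_i(Z)$. So every $Z\in\mathcal U_1$ carries an $(A,x,L)$-tree. By (7), $\mu(\mathcal U\setminus\mathcal U_1)=O(1/L)$.

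Take $L=j^2$. By Borel–Cantelli, for almost every $Z$ we have $g_{j^2}Z\notin\mathcal U\setminus\mathcal U_1$ for all large $j$. The flow $g_t$ is mixing by the Howe–Moore theorem, so almost surely $g_{j^2}Z\in\mathcal U$ infinitely often. Hence almost surely $g_{j^2}Z$ carries a tree infinitely often.

Finally, $\mu$ is $u_\alpha$-invariant and there are countably many rational profiles. Fubini's theorem gives the result. ∎

**Proposition 6.2.** *Every non-Veech surface in $\mathcal H(2)$ is $2$-branching.*

*Proof.* Slit a torus $\mathbb R^2/\Lambda$ along a short vector $\sigma$, and glue a cylinder to the two sides of the slit. Let $Y$ be the closed cylinder, so that $v=v(Y)=2\sigma$.

Take $\Lambda$ close to $2^{-1/2}\mathbb Z^2$, and $\sigma$ close to a fixed short vertical vector. This gives an open subset $\mathcal U$ of the stratum. By (T6), it suffices to build trees on all surfaces of $\mathcal U$, with a uniform $A$.

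The shear $P_v^a$ preserves $\sigma$ and the width of $Y$, and it moves $\Lambda$ along a horocycle. By (T2) for lattices, for at least half of the integers $a\in[0,n_1]$ the lattice $P_v^a\Lambda$ has a basis of length at most an absolute constant $C_1$.

For such $a$, one of the two basis vectors, say $z$, satisfies
$$|\sigma|/(6C_1)\le|\sigma\wedge z|\le C_1|\sigma|.$$
If $\sigma$ was chosen short enough, the sheared surface has systole $|\sigma|$. Moreover the band swept out by the slit in direction $z$ is embedded in the torus and has area less than $1/4$. Its union with $Y$ is a region $Y'$ with $v(Y')=2z$. These regions give the required children. ∎

### 6.2 Flags of maximal length

**Lemma 6.3.** *The surfaces in a nonempty open subset of the principal stratum have flags of length $2g-1$.*

*Proof.* Join square tori $T_1,\dots,T_g$ in a chain, gluing $T_j$ to $T_{j+1}$ crosswise along a short vertical slit $\sigma_j$. Place the two slits of each intermediate torus in disjoint horizontal bands. The result lies in the principal stratum.

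Let $Y_1$ be the closure of the part of $T_1$ outside the horizontal band swept out by $\sigma_1$. For $1\le j<g$, let $Y_{2j}=T_1\cup\dots\cup T_j$. Let $Y_{2j+1}$ be the union of $Y_{2j}$ with the horizontal band of $T_{j+1}$ swept out by $\sigma_j$.

The boundaries are alternately horizontal and vertical, so this is a flag. Each boundary consists of two homologous saddle connections. These remain parallel on all nearby surfaces, so the flag persists. ∎

The next lemma is in the spirit of Nguyen's parallelogram decompositions [N].

**Lemma 6.4.** *Every surface in a hyperelliptic component has a flag of length $\kappa$.*

*Proof.* Let $\iota$ be the hyperelliptic involution. In the sphere $X/\iota$, the singularities project to a single point $o$. There are $\kappa+3$ other cone points, each of angle $\pi$, which we call *poles*.

An $\iota$-invariant saddle connection projects to a segment from $o$ to a pole. Any other saddle connection projects to a simple loop at $o$. In this proof, a *disc* means one of the two sides of such a loop. By Gauss–Bonnet, every disc contains at least two poles.

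Non-invariant saddle connections exist. Otherwise a triangle of a triangulation and its image under $\iota$ would glue up to a torus.

It suffices to prove the following.

> $(*)$ A disc with $j\ge3$ poles contains a disc with $j-1$ poles, and their boundaries are not parallel.

Indeed, $(*)$ produces a disc with two poles, whose complement has $\kappa+1$ poles. Applying $(*)$ repeatedly to this complement gives $\kappa$ nested discs. The closures of their preimages form a flag.

Call a Euclidean triangle immersed in $X$ *good* if its vertices are its only singular points and its interior projects injectively to the sphere. Each non-invariant side of a good triangle bounds an *outer disc*, disjoint from the interior of the triangle. These discs are the components of the complement of the projected triangle. The *weight* of a side is the number of poles in its outer disc, or $1$ if the side is invariant. The three weights add up to $\kappa+3$.

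**Claim.** *Let $\gamma=PQ$ bound a disc $D$, and let $e$ be a Keane direction pointing from $\gamma$ into $D$. Then there is a good triangle $PQS$ in $D$ such that $S$ is reached from an interior point of $\gamma$ in direction $e$.*

Push the open segment $\gamma$ in direction $e$ until it first meets a singularity $S$. This happens by minimality. Before then, the moving segment does not meet $\gamma\cup\iota\gamma$. Otherwise it would coincide with one of them, and its endpoints would trace out saddle connections in direction $e$. So the triangle $\Delta=PQS$ projects into $\overline D$, and its interior avoids $\gamma\cup\iota\gamma$.

The interior of $\Delta$ embeds in $X$. Indeed, if two distinct translates of a triangle overlap, then a vertex of one is a non-vertex point of the other. A self-overlap would thus identify a singular point with a regular point.

Suppose $\iota$ maps an interior point of $\Delta$ to an interior point. Then it fixes their midpoint $c$ and acts as the reflection in $c$. Let the line from $S$ through $c$ meet $\gamma$ at $c_0$. Reflect whichever of $S$ and $c_0$ is closer to $c$, choosing $S$ in case of a tie. We find either a singularity at a non-vertex point of $\Delta$, or a point of $\iota\gamma$ in its interior. Both are impossible, and the Claim follows.

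To prove $(*)$, let $PR$ bound a disc $D$ with $j\ge3$ poles. Among the good triangles $PRQ$ in $D$, choose one for which the weight of $PQ$ is minimal.

Suppose $PQ$ is not invariant. Apply the Claim to its outer disc, with $e$ strictly between $Q-R$ and $P-R$. The resulting quadrilateral $RPSQ$ is strictly convex, and its interior embeds in the sphere. So $PRS$ is a good triangle in $D$. The weights of $PS$ and $SQ$ add up to the weight of $PQ$ in $PRQ$. Hence $PS$ has smaller weight, a contradiction.

So $PQ$ is invariant, and $QR$ has weight $j-1\ge2$. Its outer disc is the one required in $(*)$. ∎

### 6.3 Proofs of the main results

**Theorem C.** We first show that the conclusion of Proposition 5.1 holds in each case.

*Case (a).* Let $X$ be a Veech surface with a flag of length $k$. Apply Proposition 6.1 to the Haar probability measure on its orbit. The conclusion of Proposition 5.1 then holds for almost every surface in the orbit. It is $\mathrm{SL}_2(\mathbb R)$-invariant, so it holds for $X$.

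In particular some direction has $H=w^k$ with $1<w<\infty$. Since $H\le w^\kappa$, we get $k(X)\le\kappa$. Lemma 6.4 gives equality in the hyperelliptic components.

*Case (b).* Since $\mathcal H(2)$ is hyperelliptic, this follows from case (a) and Proposition 6.2.

*Case (c).* Apply Proposition 6.1 to the Masur–Veech measure, using Lemmas 6.3 and 6.4.

In all three cases $X$ has $\mathrm{Cov}(k)$, by Propositions 3.1 and 3.2. So Proposition 4.1 gives $H\le w^k$ and the upper bounds on dimension. These bounds also apply to the almost sure exponent, because $H(p,p')\le H$. Proposition 5.1 gives the lower bound $D_k(\eta,h)$. By (1), the choice $\eta=1+2\rho$ gives the lower bound $s_k(h)$. ∎

**Optimality in Theorem A.** Both hyperelliptic components contain square-tiled surfaces, and these are Veech surfaces. Apply Theorem C(a) with $h=\eta^\kappa$. ∎

**Corollary D.** On a Veech surface $H\ge w$, by [KMM, Proposition 4.7]. By Theorem C, equality holds in every Keane direction if and only if $k(X)=1$.

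A flag $Y_1\subset Y_2$ gives two disjoint non-parallel cylinders, one inside $Y_1$ and one outside $Y_2$. Conversely, disjoint non-parallel cylinders $Q_1$ and $Q_2$ give the flag $\overline{Q_1}\subset\overline{X\setminus\overline{Q_2}}$. ∎
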